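# CTL\* Synthesis via LTL Synthesis without the Exponential Blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** A CTL\* specification can be handed to an LTL synthesiser if the system gets hidden outputs that point out witnesses for the existential subformulas. The known reduction, due to Bloem, Schewe and Khalimov, uses exponentially many such outputs and an exponentially long formula. We show that length $O(|\Phi|\cdot|I|)$ suffices for a specification $\Phi$ with inputs $I$, and that this is optimal. The reduction keeps the inputs and the timing, and hiding the new outputs yields exactly the models of $\Phi$. As a consequence, unrealisability of CTL\* can be established by synthesising the dual LTL specification in doubly exponential time. A variant of polynomial length also guarantees that, for each specification, systems grow only polynomially. Finally, we show that no comparable reduction exists for ATL\*: a single strategy quantifier can force doubly exponentially many hidden outputs.

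## 1 Introduction

Reactive synthesis is 2EXPTIME-complete both for LTL [15] and for CTL\* [12]. Tool development has concentrated on LTL, although LTL cannot say that a behaviour remains *possible*, as $\mathsf{AG\,EF}\,\mathit{reset}$ does. One would therefore like to compile CTL\* specifications into LTL specifications with the same solutions.

Bloem, Schewe and Khalimov [3] showed that this can be done if the system may have additional outputs; see also Chapter 4 of Khalimov's thesis [9]. Their construction gives each witness path an identifier, and in every step the system announces a direction for each identifier. Exponentially many different witnesses can pass through one node of the computation tree, so the number of outputs and the length of the formula are exponential.

Three further issues remain open in [9]. First, the dual specification, which is the usual means of proving unrealisability, is conjectured there to cost triply exponential time. Second, the reduction can enlarge systems, and the increase is not quantified. Third, an analogous reduction for ATL\* is proposed as future work.

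**Contributions.**

- Every CTL\* formula $\Phi$ has an LTL encoding of length $O(|\Phi||I|)$, computable in polynomial time (Theorem 1). For a fixed set of inputs the length is linear.
- There is an encoding of polynomial length under which a system with $b$ state bits needs only $O(b+|\Phi|+|I|)$ state bits (Theorem 1).
- The dual specification can be synthesised in doubly exponential time (Corollary 1).
- The bound $O(|\Phi||I|)$ is optimal (Theorem 2), and ATL\* needs doubly exponentially many hidden outputs (Theorem 3).

The idea is that the system stops announcing where each witness goes. It keeps one group of potential witnesses and recommends the direction that is most popular among them. Whenever the environment ignores the recommendation, the group shrinks by at least a half. An exhausted group is replaced by the group of *all* witnesses from the current node. From that moment the witness that the environment is following belongs to the group, so it never causes a second replacement. Hence a witness departs from the recommendations only $O(|\Phi|)$ times in its whole infinite life. We describe these departures by $O(|\Phi||I|)$ bits, written at the node where the witness starts, in a form that a short LTL formula can read.

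Sections 2 and 3 discuss related work and fix definitions. Section 4 presents the reduction, Section 5 treats unrealisability, and Section 6 proves the lower bounds.

## 2 Related Work

The closest work is [3, 9]. From it we take the use of hidden outputs and the observation that the number of different witnesses through a node can be bounded by the size of a Büchi automaton. Direct approaches to CTL\* synthesis use tree automata [12] or SMT solvers [10].

Since both synthesis problems are 2EXPTIME-complete, there is a polynomial many-one reduction between them. It goes through Turing machines, and a solution of the resulting LTL formula does not implement the CTL\* formula. For *satisfiability*, Emerson and Sistla [7] give each existential subformula a branch of its own by duplicating subtrees. This is unavailable in synthesis, where the inputs fix the branching. In the language of quantified temporal logics under the tree semantics [11, 13], we show that $\Phi$ is equivalent to a short formula $\exists H.\,\mathsf A\Psi$ with $\Psi$ in LTL.

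Our construction borrows two ideas from other areas. Following the majority of the surviving candidates is the halving algorithm of learning theory [2, 14]. Addressing a branch by its number and its list of light edges comes from routing in trees [8, 16]. What we add is a way to handle infinite branches that keep being created, and to check the result in LTL. The lower bounds are fooling-set arguments in the style of communication complexity.

For ATL\* [1], module checking is known to be exponentially harder than for CTL\* [4], and a reduction of synthesis to HyperLTL synthesis is studied in [6].

## 3 Definitions

We write $[a,b)$ for the set of integers $i$ with $a\le i<b$. Logarithms have base 2.

**Trees and systems.** Fix disjoint finite sets $I\neq\emptyset$ of inputs and $O$ of outputs. The set of *directions* is $D=2^I$, and $\oplus$ denotes symmetric difference. A *computation tree* over $O$ is a labelling $l:D^*\to 2^O$. A *step* leads from a node $x$ to a child $xd$. Paths are infinite unless stated otherwise. The word of a path $x_0x_1\dots$ with $x_{t+1}=x_td_t$ is $(l(x_0)\cup d_0)(l(x_1)\cup d_1)\dots$.

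A *system* is a finite Moore machine. Its computation tree labels $x$ with the output of the state reached by reading $x$. A tree over $O\cup H$ *extends* the tree obtained from it by erasing $H$. A system extends another if its tree does.

**Logics and automata.** We use CTL\* as in [9]: negation is applied only to propositions, and inputs occur only in path formulas. A tree satisfies a CTL\* formula if its root does. It satisfies an LTL formula if the words of all paths from the root do. The length $|\cdot|$ of a formula counts every occurrence of a proposition or operator as one symbol.

There is an integer constant $\gamma\ge1$ such that every LTL formula $\varphi$ has an equivalent nondeterministic Büchi word automaton (NBW) with at most $2^{\gamma|\varphi|}$ states [17].

**Encodings.** An *encoding* of $\Phi$ is an LTL formula $\Psi$ over $I\cup O\cup H$, where $H$ is a set of fresh *hidden outputs*, such that for every computation tree $l$ over $O$:

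$$l\models\Phi\quad\Longleftrightarrow\quad\text{some extension of } l \text{ to } O\cup H \text{ satisfies }\Psi .$$

The reduction of [3] produces an encoding in this sense.

## 4 Converting CTL\* to a Short LTL Formula

We first describe the formula and prove it sound. We then prove completeness by constructing the hidden outputs for a given model, and finally bound the memory needed to produce them.

### 4.1 LTL Encoding

**Step A (claims).** This step is standard. Introduce an output $p$ for every occurrence of a subformula $\mathsf A\psi$ or $\mathsf E\psi$ in $\Phi$. Obtain $\psi'$ from $\psi$, and $\Phi'$ from $\Phi$, by replacing the maximal quantified subformulas by their outputs. Consider the following requirements:

- $\Phi'$ holds at the root;
- $\mathsf G(p\to\psi')$ holds on all paths, for each occurrence $\mathsf A\psi$;
- $\mathsf{AG}(p\to\mathsf E\psi')$ holds, for each occurrence $\mathsf E\psi$.

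**Lemma 1.** *A tree satisfies $\Phi$ iff it has an extension meeting these requirements. A system satisfying $\Phi$ has such an extension with the same states.*

*Proof.* If the requirements hold, then every output $p$ implies its subformula. This follows by induction on nesting, because the new outputs occur only positively in the formulas $\psi'$. They also occur only positively in $\Phi'$, so $\Phi$ holds. Conversely, let each $p$ be the truth value of its subformula. In a system this value depends only on the state. ∎

The requirements have total length $O(|\Phi|)$, and the first two kinds are already in LTL. It remains to encode *claims* $\mathsf{AG}(p\to\mathsf E\varphi)$, where $\varphi$ is in LTL.

**Example 1.** Let $I=\{r\}$ and read outputs $g_1,\dots,g_n$ as an $n$-bit value. Put

$$\mathit{same}=\bigwedge_{i=1}^n\big(g_i\leftrightarrow\mathsf F(m\wedge g_i)\big),\qquad \Phi_n=\mathsf{AG}\big(p\to\mathsf E(\mathsf F m\wedge \mathit{same})\big).$$

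Consider a tree that starts with a chain of $2^n$ nodes, labelled with $p$ and with the $2^n$ different values. Below the chain hangs a complete binary tree of height $n$. Its leaves are labelled with $m$ and with the values in some order. All other nodes have empty labels. This tree satisfies $\Phi_n$, and $2^n$ different witnesses pass through one node. So the method of [3] needs $2^n$ identifiers here.

**Step B (guides).** Fix $k\ge1$ and let $K=2^k$. Consider outputs that give every node

- a *default direction* $\mathit{def}\in D$,
- numbers $\mathit{lo},\mathit{mid},\mathit{hi}\in\{0,\dots,K\}$,
- a *level* $\mathit{lev}\in\{1,\dots,k\}$, and
- a *name* in $[0,3K)$.

Let $J(x)=[\mathit{lo}(x),\mathit{hi}(x))$. A step from $x$ in a direction $d\neq\mathit{def}(x)$ is a *deviation*, and its *mask* is $d\oplus\mathit{def}(x)$. The node $x$ is *quiet* if $\mathit{lo}(x)=\mathit{mid}(x)$. A deviation from a quiet node $x$ is a *restart at $x$*. The outputs form a *guide* if they satisfy three conditions.

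**(G1)** $\mathit{lo}\le\mathit{mid}<\mathit{hi}$ at every node.

**(G2)** For every step from $x$ to $y$,

$$J(y)=\begin{cases}[\mathit{mid}(x),\mathit{hi}(x))&\text{if the step is not a deviation,}\\ [\mathit{lo}(x),\mathit{mid}(x))&\text{if it is a deviation but not a restart,}\\ [0,K)&\text{if it is a restart.}\end{cases}$$

**(G3)** Every name occurs infinitely often on every path.

A step that is not a restart satisfies $J(y)\subseteq J(x)$, and the inclusion is strict unless $x$ is quiet. Thus, on a path without restarts, the intervals are nested and eventually constant, and all but finitely many nodes are quiet.

**Step C (routes).** An *address* is a tuple $\alpha=(a,\mu_1,\dots,\mu_k)$ with $a\in[0,K)$ and nonempty masks $\mu_i\subseteq I$. It *steers* a finite or infinite path from $v$ if $a\in J(v)$ and the step from each node $x$ of the path has direction

$$\mathit{def}(x)\ \text{ if } a\ge \mathit{mid}(x),\qquad\quad \mathit{def}(x)\oplus\mu_{\mathit{lev}(x)}\ \text{ if } a<\mathit{mid}(x).$$

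**Lemma 2.** *In a tree with a guide, $\alpha$ steers a finite or infinite path iff (i) the path has no restart, (ii) $a\in J(x)$ for all its nodes $x$, and (iii) each of its deviations, taken from a node $x$, has mask $\mu_{\mathit{lev}(x)}$.*

*Proof.* Suppose $a\in J(x)$. The steered step from $x$ deviates only if $\mathit{lo}(x)\le a<\mathit{mid}(x)$, so it is not a restart. By (G2) it keeps $a$ in the interval. Induction along the path gives (i)–(iii).

Conversely, (i), (ii) and (G2) imply that the step from $x$ deviates exactly when $a<\mathit{mid}(x)$. Condition (iii) then fixes its direction. ∎

A *route* at $v$ consists of a bit $\mathit{stay}$, addresses $\alpha=(a,\mu)$ and $\alpha'=(a',\mu')$ with $a\in J(v)$, a name $w$, and a nonempty mask $\nu$. It defines a path from $v$.

- If $\mathit{stay}$ holds, let $\alpha$ steer forever.
- Otherwise, let $\alpha$ steer up to the first quiet node $x$ named $w$, which may be $v$ itself. Restart in direction $\mathit{def}(x)\oplus\nu$. Then let $\alpha'$ steer forever.

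This path always exists. Almost all nodes of the infinite path steered by $\alpha$ are quiet, so (G3) provides $x$. After the restart the interval is $[0,K)$, which contains $a'$.

**Step D (guides in LTL).** We write numbers in binary, except that $\mathit{lev}$ is written in unary, so that the test $\mathit{lev}=i$ has constant length. Comparison and increment of $O(k)$-bit numbers can be expressed by Boolean formulas of length $O(k)$.

We add two outputs that record whether the step into the current node was a deviation and whether it was a restart. Applying $\mathsf X$ to them gives formulas $\mathit{dev}$ and $\mathit{rst}$ of constant length that describe the outgoing step. We also add a counter $\mathit{cnt}\in[0,3K)$. It is incremented modulo $3K$ after a node with $\mathit{name}=\mathit{cnt}$ and is otherwise unchanged. Then (G3) is equivalent to $\mathsf{GF}(\mathit{name}=\mathit{cnt})$.

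The value ranges, (G1), (G2) and the rules for the added outputs concern single steps. So all these conditions together are expressed by an LTL formula $\mathit{Guide}_k$ of length $O(k+|I|)$.

**Step E (routes in LTL).** We use $O(k|I|)$ further outputs to hold a route. A Boolean formula $\mathit{Route}$ of length $O(k|I|)$ says that they form a route at the current node. For $r\in I$, let $\mathit{mask}_r$ be the exclusive or of $r$ and the $r$-th bit of $\mathit{def}$. Define

$$\begin{aligned}\mathsf{bef}\,\psi&=\neg\mathit{rst}\ \mathsf U\ (\neg \mathit{rst}\wedge\psi), &\qquad \mathsf{at}\,\psi&=\neg\mathit{rst}\ \mathsf U\ (\mathit{rst}\wedge\psi),\\ \mathsf{aft}\,\psi&=\mathsf{at}\,\mathsf{XF}\psi, & \mathsf{lim}\,\psi&=\mathsf{FG}\psi .\end{aligned}$$

The first three operators look before, at, and after the first restart. We apply $\mathsf{at}$ and $\mathsf{lim}$ to numbers and masks bit by bit. For instance, $\mathsf{at}(\mathit{name})$ is the name of the node at which the first restart happens. For an operator $\mathsf{op}$, let

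$$\mathit{In}(a,\mathsf{op})=\big(\mathsf{op}(\mathit{lo})\le a<\mathsf{op}(\mathit{hi})\big),$$

$$\mathit{Masks}(\mu,\mathsf{op})=\bigwedge_{1\le i\le k,\ r\in I}\left[\begin{aligned}&\big(\mu_{i,r}\to\neg\mathsf{op}(\mathit{dev}\wedge \mathit{lev}=i\wedge\neg \mathit{mask}_r)\big)\ \wedge\\&\big(\neg\mu_{i,r}\to\neg\mathsf{op}(\mathit{dev}\wedge \mathit{lev}=i\wedge \mathit{mask}_r)\big)\end{aligned}\right].$$

Finally, let $\mathit{Sel}=(\mathit{stay}\wedge \mathit{Sel}_0)\vee(\neg\mathit{stay}\wedge \mathit{Sel}_1)$, where

$$\begin{aligned}\mathit{Sel}_0={}&\mathsf G\neg\mathit{rst}\wedge \mathit{In}(a,\mathsf{lim})\wedge \mathit{Masks}(\mu,\mathsf F),\\[4pt] \mathit{Sel}_1={}&\mathsf{at}\,\mathsf{XG}\neg\mathit{rst}\\ &\wedge\ \mathit{In}(a,\mathsf{at})\wedge \mathit{Masks}(\mu,\mathsf{bef})\\ &\wedge\ w=\mathsf{at}(\mathit{name})\ \wedge\ \nu=\mathsf{at}(\mathit{mask})\ \wedge\ \neg\mathsf{bef}\big(\mathit{lo}=\mathit{mid}\wedge \mathit{name}=\mathsf{at}(\mathit{name})\big)\\ &\wedge\ \mathit{In}(a',\mathsf{lim})\wedge \mathit{Masks}(\mu',\mathsf{aft}).\end{aligned}$$

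The length of $\mathit{Sel}$ is $O(k|I|)$.

**Lemma 3.** *Suppose a tree satisfies $\mathit{Guide}_k$ and a node $v$ carries a route. Then a path from $v$ satisfies $\mathit{Sel}$ iff it is the path of that route.*

*Proof.* Without restarts the intervals are nested. So condition (ii) of Lemma 2 needs checking only for the last interval of a finite path, or for the eventual interval of an infinite one. Hence $\mathit{Sel}_0$ says exactly that $\alpha$ steers the path.

The first line of $\mathit{Sel}_1$ says that the path has exactly one restart, say at $x$. By Lemma 2, the second line says that $\alpha$ steers from $v$ to $x$, and the fourth line says that $\alpha'$ steers after the restart.

The third line says that $x$ is named $w$, that the restart has mask $\nu$, and that no earlier quiet node has the name of $x$. For the last part, note that $\mathsf{at}(\mathit{name})$ refers to the same node $x$ at all positions from $v$ to $x$. Since $x$ is quiet, these conditions are the definition of the path of the route. ∎

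For a set of claims $\mathsf{AG}(p_j\to\mathsf E\varphi_j)$ we use one guide, and separate route outputs for each $j$:

$$\boxed{\ \mathit{Guide}_k\ \wedge\ \bigwedge_j\mathsf G\big[\,p_j\to \big(\mathit{Route}_j\wedge(\mathit{Sel}_j\to\varphi_j)\big)\,\big]\ }\tag{1}$$

Here $\mathit{Route}_j$ and $\mathit{Sel}_j$ stand for the copies of $\mathit{Route}$ and $\mathit{Sel}$ over the route outputs of claim $j$.

**Lemma 4 (Soundness).** *For every $k\ge1$, a tree that satisfies (1) satisfies the claims.*

*Proof.* A node with $p_j$ carries a route for claim $j$. By Lemma 3 the path of this route satisfies the corresponding copy of $\mathit{Sel}$, and hence it satisfies $\varphi_j$. ∎

### 4.2 Completeness

Fix a tree that satisfies the claims. Let $Q$ be the disjoint union of the state sets of NBWs for the formulas $\varphi_j$, and assume $K>|Q|$. We construct an extension that satisfies (1). All ties below are broken by fixed orders.

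**Step F (threads).** Consider the graph on pairs $(x,q)\in D^*\times Q$ in which $(xd,q')$ is a successor of $(x,q)$ if the automaton can move from $q$ to $q'$ on $l(x)\cup d$. A pair is *winning* if some infinite walk from it visits accepting states infinitely often.

For each winning pair, choose a winning successor that is as close as possible to a winning pair with an accepting state. Along these choices the distance decreases until an accepting state is reached, so accepting states are visited infinitely often. The tree path obtained by following the choices from a winning pair $(x,q)$ is called its *thread*. Threads have three properties.

**(T1)** If $p_j$ holds at $v$, then some thread from $v$ satisfies $\varphi_j$.

**(T2)** Fewer than $K$ threads start at each node, and every suffix of a thread is a thread.

**(T3)** If the tree is that of a system, then the direction and state chosen at $(x,q)$ depend only on $q$ and the system state at $x$.

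**Step G (defaults, intervals and levels).** We define a set $C(x)$ of threads from $x$, working downwards from the root. The root is *fresh*. At a fresh node, $C(x)$ consists of all threads from $x$.

Let $\mathit{def}(x)$ be a direction taken by the largest number of members of $C(x)$. Call $x$ *unanimous* if all members take it; this includes the case $C(x)=\emptyset$. If $x$ is unanimous and $d\ne\mathit{def}(x)$, then $xd$ is fresh. In all other cases $C(xd)$ consists of the tails of those members of $C(x)$ that take direction $d$.

At a fresh node $y$, order $C(y)$ lexicographically: two threads are compared at the node $x$ where they part, with $\mathit{def}(x)$ ranked after all other directions. Number the threads in this order, starting from 0. Tails inherit these numbers.

Put $J(y)=[0,K)$ at the root and use (G2) below it. Let $\mathit{mid}(x)=\mathit{lo}(x)$ if $x$ is unanimous. Otherwise let $\mathit{mid}(x)$ be the least number of a member of $C(x)$ that takes $\mathit{def}(x)$. Finally, let $\mathit{lev}(x)=\min(k,1+h)$, where $h$ counts the deviations between the last fresh node and $x$.

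**Lemma 5.** *These outputs satisfy (G1) and (G2). Moreover:*

1. *on a finite or infinite path without restarts, the deviations have pairwise different levels;*
2. *every thread has at most one restart.*

*Proof.* We show by induction on depth that $J(x)$ is nonempty and contains the numbers of all members of $C(x)$. This holds at the root by (T2). Assume it at $x$.

If $x$ is unanimous, then it is quiet. The default child inherits the interval and all members, and the other children are fresh and have the interval $[0,K)$.

If $x$ is not unanimous, then some members deviate, and they precede all members that take the default. Hence $\mathit{lo}(x)<\mathit{mid}(x)<\mathit{hi}(x)$, and each child receives a nonempty interval containing the numbers of its members.

This proves (G1), and (G2) holds by definition. It also shows that the quiet nodes are the unanimous ones. So the steps into fresh nodes are exactly the restarts.

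(1) A direction other than the default is taken by at most half of $C(x)$. A node $x$ that is not quiet has $|C(x)|\ge2$. If there were $h$ deviations since the last fresh node, then $2^{h+1}<K$, and so $\mathit{lev}(x)=1+h$. On a path without restarts all deviations are taken from such nodes, and $h$ increases with each of them.

(2) Suppose that a restart on a thread leads to $y$. By (T2) the rest of the thread is a thread from $y$, so it belongs to $C(y)$. By induction its tails belong to $C(x)$ at all its later nodes $x$, and at each quiet one it takes the default. So there is no further restart. ∎

**Step H (names).** The restart on a thread may lie arbitrarily far from the start of the thread. We have to identify it with only $3K$ names.

**Lemma 6.** *Names can be chosen so that (G3) holds and, whenever a thread restarts at $x$, no earlier node of the thread has the name of $x$.*

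*Proof.* Partition the depths into consecutive finite *blocks* $0,1,2,\dots$, and say that a node is in the block of its depth. Each even block has exactly $K$ depths. Each odd block is so long that every thread which starts above it and has a restart has that restart before the block ends. This is possible because only finitely many threads start above a given depth. Thus a thread that starts in block $i$ can restart only in block $i$, $i+1$ or $i+2$.

We give each node a colour $c\in[0,K)$. A node of colour $c$ in block $i$ gets the name $(i\bmod3)K+c$. In an even block, the colour is the position of the node's depth within the block. Every residue modulo 3 is taken by infinitely many even $i$, so (G3) holds.

Now let $x$ be in an odd block. Its *trail* consists of $x$ and all nodes of the same block from which some thread restarts at $x$. By (T2) the trail is a finite path ending in $x$. By (T2) and Lemma 5(2), a node lies in its own trail and in fewer than $K$ others.

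Colour the nodes of the block greedily, in order of the depth at which their trails begin, so that nodes with intersecting trails get different colours. An earlier trail that meets the trail of $x$ contains the first node of that trail. So at most $K-1$ colours are forbidden for $x$.

Suppose that a thread restarts at $x$ and that $u$ is an earlier node of it. If $u$ and $x$ lie in different blocks, their block numbers differ by 1 or 2. If they lie in the same even block, they have different depths. If they lie in the same odd block, then $u$ belongs to both trails. In each case the names differ. ∎

**Lemma 7 (Completeness).** *If $K>|Q|$, every tree that satisfies the claims has an extension satisfying (1).*

*Proof.* Steps G and H give a guide, and the auxiliary outputs of Step D are defined by their rules. Let $p_j$ hold at $v$, and take a thread $\rho$ from $v$ that satisfies $\varphi_j$.

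Every part of $\rho$ without restarts is steered by some address. Indeed, its intervals are nested, finite and nonempty, so they share a number $a$. By Lemma 5(1) the masks of its deviations can be stored at their levels without conflict. Then Lemma 2 applies.

If $\rho$ has no restart, set $\mathit{stay}$ and let $\alpha$ steer $\rho$. Otherwise $\rho$ has exactly one restart, say at $x$. Let $\alpha$ and $\alpha'$ steer the parts before and after it, let $w$ be the name of $x$, and let $\nu$ be the mask of the restart. By Lemma 6 the path of this route is $\rho$. Unused components get arbitrary legal values.

By Lemma 3, $\rho$ is the only path from $v$ that satisfies the copy of $\mathit{Sel}$ for claim $j$. So (1) holds. ∎

### 4.3 System Size

Storing $C(x)$ directly could take about $K$ bits, which is exponential in the formula. We avoid this, because a single member of $C(x)$ determines the whole path since the last fresh node.

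**Lemma 8.** *If $K>|Q|$, every system with $s$ states that satisfies the claims has an extension with at most $(sK)^{O(1)}\,2^{|I|}$ states that satisfies (1).*

*Proof.* We implement the construction of Section 4.2 in two stages.

*Step G.* Two threads from one node that agree for $sK^2$ steps agree forever. This is because the triple formed by the system state and their two automaton states repeats, and (T3) applies.

Let $y$ be the last fresh node up to $x$, and let $t$ be its distance from $x$. The machine stores the current system state, $J(x)$, $\mathit{lev}(x)$, and one of the following.

- If $C(x)$ is empty, it stores only this fact.
- If $C(x)$ is nonempty and $t<sK^2$, it stores $t$, the system state at $y$, and one $q$ such that the thread of $(y,q)$ passes through $x$. By (T3) these determine the path from $y$ to $x$, and hence $C(x)$ with its numbering.
- If $C(x)$ is nonempty and $t\ge sK^2$, then $C(x)$ has one member, and the machine stores an automaton state that generates it from $x$. The node is quiet, so the numbering is not needed.

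These data determine the outputs of Step G and can be updated from the next direction. We obtain a machine $M_1$ with $N\le(sK)^{O(1)}$ states.

*Step H.* A thread is generated by a deterministic walk through pairs consisting of a state of $M_1$ and a state in $Q$. The current pair determines whether the next step is a restart. So a restart, if there is one, occurs within the first $L=NK$ steps. We may therefore give all odd blocks $L$ depths. The block boundaries, and the block numbers modulo 6, are then periodic with period $P=3(K+L)$.

Cut the odd blocks along all restarts, and call the resulting finite subtrees *pieces*. By Lemma 5(2) each trail lies within one piece, so pieces can be coloured separately. A piece and its colouring are determined by the state of $M_1$ at its root and by the depth of that root modulo $P$.

Only nodes that are not quiet have more than one child in a piece. At such nodes, members of the set $C$ at the root of the piece part from each other, so there are fewer than $K$ of them. Hence a piece has at most $K|D|$ leaves and at most $LK|D|$ nodes.

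The final machine stores the state of $M_1$, the depth modulo $P$, and the auxiliary outputs of Step D. In odd blocks it also stores the two items that determine the current piece, and the current position in that piece. This gives the stated bound. The route at a node is determined by a thread and by the guide along it, so it is a function of the machine state. ∎

### 4.4 Complexity

We can now state the main result.

**Theorem 1.** *Let $\Phi$ be a CTL\* formula with inputs $I$ and with at most $e$ occurrences of $\mathsf E$, where $e\ge1$. The following encodings of $\Phi$ can be computed in polynomial time.*

1. *An encoding of length $O(|\Phi||I|)$. Every system with $s$ states that satisfies $\Phi$ has an extension with $s^{O(e)}2^{O(|\Phi||I|)}$ states that satisfies it.*
2. *An encoding of length $O(e|\Phi||I|)$. Every system with $s$ states that satisfies $\Phi$ has an extension with $s^{O(1)}2^{O(|\Phi|+|I|)}$ states that satisfies it.*

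*Proof.* Apply Lemma 1. The resulting claims satisfy $\sum_j|\varphi_j|=O(|\Phi|)$.

For the first encoding, replace each claim by its own copy of (1), with $k=\gamma|\varphi_j|+1$. This copy has length $O(|\varphi_j||I|)$. For the second, replace all claims by one copy of (1), with $k=\gamma\sum_j|\varphi_j|+1$.

In both cases $K>|Q|$, and different copies use disjoint hidden outputs. So Lemmas 1, 4 and 7 show that the result is an encoding. No automaton has to be built to write it down. The size bounds follow from Lemma 8, where in the first case we take the product of the machines for the individual claims. ∎

**Remark (bounded reduction).** Lemma 4 holds for every $k$. A synthesiser may therefore try $k=1,2,\dots$ in turn, as [3] does with the number of identifiers. Completeness is now reached at a value that is linear in $|\Phi|$.

## 5 Checking Unrealisability

LTL games are determined with finite memory [5]. That is, an LTL formula $\Psi$ has no Moore implementation iff $\neg\Psi$ has a finite Mealy implementation with inputs and outputs exchanged. The latter is called the *dual specification*. For the formula of [3], the automaton bound obtained in [9] for the dual is doubly exponential in $|\Phi|$. Our formula is itself short, so negating it does no harm.

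**Corollary 1.** *Let $\Psi$ be the first encoding of Theorem 1. Then $\Phi$ is realisable iff $\Psi$ is, and hiding $H$ turns every implementation of $\Psi$ into one of $\Phi$. The formula $\Phi$ is unrealisable iff the dual of $\Psi$ is realisable. Both $\Psi$ and $\neg\Psi$ have universal co-Büchi automata with $2^{O(|\Phi||I|)}$ states, and both synthesis problems can be solved in doubly exponential time.*

*Proof.* The equivalences follow from Theorem 1 and determinacy. A universal co-Büchi automaton for a formula is the dual of an NBW for its negation. The time bound is that of LTL synthesis [15], applied to formulas of polynomial length. ∎

## 6 Tightness

An LTL formula sees one path at a time. So different subtrees can be kept consistent only through the labels above them. The next lemma makes this precise. For a set $U$ of nodes, a *frontier node* is a node outside $U$ whose parent is in $U$.

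**Lemma 9.** *Let $U$ be a finite prefix-closed set of nodes, and let $\mathcal F$ be a family of models of $\Phi$ that agree on $U$. Suppose that, of any two different members, one ceases to be a model when its subtree at some frontier node is replaced by the corresponding subtree of the other. Then every encoding of $\Phi$ satisfies $|H|\cdot|U|\ge\log|\mathcal F|$.*

*Proof.* Extend each member to a model of the encoding $\Psi$. If the inequality fails, two of the extensions agree on $U$. Perform the replacement on these extensions. Every path of the resulting tree carries the same word as in one of the two, so this tree satisfies $\Psi$. But it extends a tree that violates $\Phi$. ∎

### 6.1 CTL\*

**Theorem 2.**

1. *Every encoding of $\bigwedge_{i=1}^n\mathsf{EX}g_i$ mentions at least $n|I|$ hidden outputs. Hence the length $O(|\Phi||I|)$ in Theorem 1 is optimal.*
2. *Every encoding of the formula $\Phi_n$ from Example 1 has at least $n/2-1$ hidden outputs. Hence linearly many are needed even with one input and one existential quantifier.*

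*Proof.* Hidden outputs that are not mentioned can be dropped, so it suffices to bound $|H|$.

(1) Let $U$ consist of the root. Let $\mathcal F$ consist of the $2^{n|I|}$ trees in which each $g_i$ holds at exactly one child of the root and nowhere else. Two different members place some $g_i$ differently. Replacing the child that carries $g_i$ in one of them removes $g_i$ altogether. Lemma 9 gives $|H|\ge n|I|$.

(2) Let $N=2^n$, and let $\mathcal F$ consist of the $N!$ trees of Example 1 for a fixed chain. Let $U$ consist of the chain and the inner nodes of the binary tree, so that $|U|<2N$. Two different members differ at some leaf, and replacing that leaf makes one value disappear from the leaves. Hence $2N|H|\ge\log N!\ge N(n-2)$. ∎

### 6.2 ATL\*

Let $I=\{r,r'\}$, where the two inputs belong to different agents. The ATL\* formula $\langle\!\langle r\rangle\!\rangle\varphi$ holds at $x$ if there is a function $\sigma$ from nodes to truth values with the following property: every path from $x$ on which $r$ always equals the value of $\sigma$ at the current node satisfies $\varphi$. Encodings are defined as before, and Lemma 9 applies unchanged. With $\mathit{same}$ as in Example 1, let

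$$\Theta_n=\mathsf{AG}\Big(p\to\langle\!\langle r\rangle\!\rangle\big[\mathsf F\,\mathit{win}\ \vee\ \big(\mathsf Fm\wedge(\neg z\ \mathsf U\ (\neg z\wedge \mathit{same}))\big)\big]\Big).$$

This formula has length $O(n)$.

**Theorem 3.** *For $n\ge1$, every encoding of $\Theta_n$ has at least $\frac12\binom{2^n}{2^{n-1}}\ge2^{2^{n-1}-1}$ hidden outputs.*

*Proof.* We describe computation trees by finite game trees between Prover, who controls $r$, and Spoiler, who controls $r'$.

- At a Prover node, the two moves are the directions $\emptyset$ and $\{r\}$. The directions containing $r'$ lead to nodes labelled $\mathit{win}$.
- At a Spoiler node, the two moves are $\emptyset$ and $\{r'\}$. The directions containing $r$ lead to subtrees with empty labels.

The outputs $\mathit{win}$ and $m$ do not occur at inner nodes of the game, and all labels not mentioned are empty. So Prover must keep $r$ false at Spoiler nodes, and at Prover nodes only the outcomes with $r'$ false matter.

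Let $\mathcal S$ be the family of all sets of exactly $2^{n-1}$ values. For $\mathcal A\subseteq\mathcal S$, define a game $\Gamma(\mathcal A)$. First Prover selects some $S'\in\mathcal A$ by a sequence of moves; if there is none, the subtree has empty labels. Then Spoiler selects an element of $S'$. The play ends in a leaf labelled with $m$ and with that element.

The whole tree starts with a chain of Spoiler nodes. For each $S\in\mathcal S$ in turn, the chain has $2^{n-1}$ nodes listing the elements of $S$, the first of them labelled $p$, followed by a node labelled $z$. At all these nodes, the move that leaves the chain leads to $\mathit{win}$.

The chain continues with $N$ further nodes and then ends in $\mathit{win}$. At the $i$-th of these nodes, the move that leaves the chain leads to a Prover node $y_i$. The two moves at $y_i$ lead to games $\Gamma(\mathcal A_i)$ and $\Gamma(\mathcal B_i)$.

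Consider a play from the $p$-node of $S$ that reaches a leaf labelled $m$. It satisfies the path formula iff the value of the leaf belongs to $S$. So Prover wins from this node iff, below every $y_i$, she can select a set $S'\subseteq S$. All sets have the same size, so this means $S'=S$. Therefore the tree satisfies $\Theta_n$ iff $\mathcal A_i\cup\mathcal B_i=\mathcal S$ for all $i$.

Let $\mathcal F$ consist of the $2^{N|\mathcal S|}$ trees with $\mathcal B_i=\mathcal S\setminus\mathcal A_i$ for all $i$. Let $U$ consist of the chain and the nodes $y_i$. Then $|U|=2N+c$, where $c$ does not depend on $N$.

For two different members there are $i$ and $S$ such that $S\in\mathcal A_i$ in one member but not in the other. In the former, replace $\Gamma(\mathcal A_i)$ by the corresponding subtree of the latter. Then $S$ is on neither side of $y_i$, and $\Theta_n$ fails. Lemma 9 gives $|H|(2N+c)\ge N|\mathcal S|$. Letting $N$ grow yields $|H|\ge|\mathcal S|/2$. ∎

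The bounds on $|H|$ in this section hold with an arbitrary set of infinite words in place of $\Psi$. They concern encodings, and say nothing about reductions that preserve only the answer to the realisability question.

## 7 Conclusion

In synthesis, the path quantifiers of CTL\* can be replaced by hidden outputs at the optimal cost $\Theta(|\Phi||I|)$. The translation preserves every solution, and it allows an unmodified LTL synthesiser to establish either realisability or unrealisability in doubly exponential time. For strategy quantifiers the cost is at least doubly exponential.

We have not implemented the reduction. When few identifiers suffice, the formula of [3] may well be the easier one to solve. It also remains open whether one encoding can combine the optimal length of Theorem 1(1) with the system size of Theorem 1(2).
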